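\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}

\title{Forced Duffing Chains with Nonlinear Damping:\\ Resonance, Antiresonance and a Critical Damping Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the slow flow of $N$ coupled Duffing oscillators with damping $v|v|^p$, forced at one end. For large coupling $\alpha$ we prove that the driven oscillator has exactly $N$ resonances and $N-1$ antiresonances, and we find their leading amplitudes in closed form. The antiresonant amplitudes are of order $\alpha^{-(p+2)}$. All antiresonances are stable, except possibly the central one of an even chain, for which cubic damping is critical. Up to a sharp threshold, independent of $N$, this state attracts every solution. Beyond the threshold, almost every solution keeps returning to amplitudes of order at least $\alpha^{-1}$. For two oscillators we construct a stable beat in this regime and compute its amplitude.
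\end{abstract}

\paragraph{Keywords:} Duffing chain, Power-law damping, Antiresonance, Combination resonance, Averaging

\section{Introduction}
Losses set the height of a resonance and the residual motion at an antiresonance. They are often modelled by a force proportional to $v|v|^p$, where $v$ is the velocity. Here $p=0$ is viscous damping, $p=1$ is quadratic drag and $p=2$ is cubic damping. Amplitudes are small at an antiresonance, so a larger $p$ means less dissipation and a better cancellation of the forcing. The same dissipation must also keep the cancellation stable. This paper determines how the two effects compete.

In \cite{joth}, Jothimurugan et al.\ considered $N$ linearly damped Duffing oscillators forced at one end. They derived response equations for $N=2$, and observed $N$ peaks and $N-1$ dips in simulations of longer chains. In \cite{pandey}, Pandey introduced power-law damping for $N=2$ and solved the response equations numerically for $p=0,1,2$. The peaks were found to grow with $p$ and to saturate with the coupling, and the dips for different $p$ to merge at large coupling. Renault et al.\ \cite{renault} gave a numerical method for following antiresonances, and Sarkar \cite{sarkar} recently analysed exact zeros of higher harmonics. For resonances, Cenedese and Haller \cite{ch1,ch2} proved general persistence and stability criteria near conservative backbone curves. Habib et al.\ \cite{habib} showed that nonlinear damping can create isolated branches.

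It is also known that a pair of oscillators can lose stability when it is driven midway between its two modes. Shaw et al.\ \cite{shaw} found this combination resonance in the nonlinear vibration absorber. In coupled Kerr cavities it was predicted in \cite{sarchi} and observed in \cite{zambon}, and the resulting self-pulsing was mapped numerically in \cite{yelo}. These studies concern two units with linear loss.

In this work we treat every $N\ge2$ and every real $p\ge0$ at large coupling. Theorem~\ref{th:resp} proves the count observed in \cite{joth}, excludes isolated branches, and gives formulas for the peaks and dips computed in \cite{pandey}. Theorems~\ref{th:local} and \ref{th:global} decide the stability of every antiresonance and show that $p=2$ is a critical exponent. Theorem~\ref{th:beat} describes a stable motion beyond the threshold. To our knowledge these results are new, also for $N=2$.

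\section{Periodically driven chain of Duffing oscillators}
Consider, for $j=1,\dots,N$ and with $x_0=x_{N+1}=0$,
\begin{equation}\label{eq:model}
\ddot x_j+\epsilon d\,\dot x_j|\dot x_j|^p+x_j-\epsilon b x_j^3
=\epsilon\alpha(x_{j-1}+x_{j+1})+\epsilon F e_1(j)\cos\omega t ,
\end{equation}
where $e_1=(1,0,\dots,0)$, $d,F,\alpha>0$ and $b\in\mathbb R$. The case $N=2$ is the system of \cite{pandey}. We fix $N,p,b,d,F$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\alpha\to\infty$ unless another limit is indicated, and $c,C$ denote positive constants independent of $\alpha$.

\subsection*{Theoretical analysis}
Put $\omega^2=1+\epsilon\delta$, $\tau=\epsilon t$ and $z_j=(x_j-i\dot x_j/\omega)e^{-i\omega t}$. First-order averaging gives the slow flow
\begin{equation}\label{eq:slow}
2i z'=(\delta+\alpha K)z+g(z)+Fe_1,\qquad g(w)=(\beta|w|^2-i\gamma|w|^p)\,w .
\end{equation}
Here $(Kz)_j=z_{j-1}+z_{j+1}$, the $C^1$ function $g$ acts on each component, and
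\[
\beta=\frac{3b}4,\qquad \gamma=C_p d,\qquad
C_p=\frac{2\,\Gamma(\frac{p+3}2)}{\sqrt\pi\,\Gamma(\frac{p+4}2)} .
\]
For $N=2$ the steady states obey the response equations of \cite{pandey}, up to the sign convention for $\delta$ and factors $\omega=1+O(\epsilon)$.

Our theorems concern \eqref{eq:slow}. They pass to \eqref{eq:model} through the averaging theorems \cite{hale,gh}: for fixed $\alpha,\delta$ and small $\epsilon$, a hyperbolic steady state yields a nearby periodic solution of the same stability type, and a hyperbolic attracting cycle yields an attracting invariant torus.

\begin{lem}\label{lem:bal}
There is a forward invariant ball $\|z\|\le R_0$, independent of $\alpha$ and $\delta$, which every solution enters. At a steady state no $z_j$ vanishes, and
\begin{equation}\label{eq:bal}
-F\Im z_1=\gamma\sum_l|z_l|^{p+2},\qquad
|z_j|\ge\frac{\gamma|z_N|^{p+2}}{\alpha\|z\|}\quad(j<N).
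\end{equation}
\end{lem}
\begin{proof}
We have $(\|z\|^2)'=-\gamma\sum_l|z_l|^{p+2}-F\Im z_1$, which gives the ball and the equality. At a steady state $z_N\ne0$, since otherwise the equations, read from $j=N$ downwards, force $z=0$ and $F=0$. Multiplying the $l$-th equation by $\bar z_l$ and summing imaginary parts over $l>j$ gives $\alpha\Im(\bar z_{j+1}z_j)=\gamma\sum_{l>j}|z_l|^{p+2}$. The inequality follows.
\end{proof}

For $1\le m\le N$ and $1\le k\le N-1$ define
\begin{align*}
\lambda_m&=2\cos\frac{m\pi}{N+1},&\varphi_m(j)&=\sqrt{\frac2{N+1}}\,\sin\frac{jm\pi}{N+1},\\
\mu_k&=2\cos\frac{k\pi}{N},&\psi_k(j)&=\frac{\sin((j-1)k\pi/N)}{\sin(k\pi/N)} .
\end{align*}
Then $K\varphi_m=\lambda_m\varphi_m$, $(K-\mu_k)\psi_k=e_1$ and $\psi_k(1)=0$. The $\mu_k$ strictly interlace the $\lambda_m$, and none of $\varphi_m(1)$, $\varphi_m(N)$, $\psi_k(N)$ is zero. With $m$ or $k$ understood, write
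\[
S_q=\sum_j|\varphi_m(j)|^q,\qquad T_q=\sum_j|\psi_k(j)|^q,\qquad \rho=F/\alpha .
\]

\begin{theorem}[Frequency response]\label{th:resp}
For all large $\alpha$, the steady states $(\delta,z)$ form a single smooth curve. Along it the amplitude $A=|z_1|$ has exactly $2N-1$ critical points: $N$ maxima (peaks) and $N-1$ minima (dips). At the $m$-th peak
\begin{equation}\label{eq:peak}
\begin{gathered}
z=-ia_m\varphi_m+o(1),\qquad \delta=-\alpha\lambda_m-\beta S_4a_m^2+o(1),\\
a_m=\Big(\frac{F\varphi_m(1)}{\gamma S_{p+2}}\Big)^{1/(p+1)} .
\end{gathered}
\end{equation}
At the $k$-th dip $z=-\rho\psi_k+O(\alpha^{-2})$, and the amplitude and detuning are
\begin{align}
A_k&=\gamma\,T_{p+2}\,\frac{F^{p+1}}{\alpha^{p+2}}\,\big(1+O(\alpha^{-1})\big),\label{eq:depth}\\
\delta_k&=-\alpha\mu_k-\beta\rho^2\,T_4/T_2+O(\alpha^{-3}+\alpha^{-p-1}).\label{eq:loc}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: between peaks and dips.} Let $\ell$ and $\ell'$ be the distances from $\delta$ to the sets $\{-\alpha\lambda_m\}$ and $\{-\alpha\mu_k\}$. Put $\cR=(\delta+\alpha K)^{-1}$, so that $\|\cR\|=1/\ell$ and $\|\cR e_1\|\ge c/\ell$. When $\ell$ exceeds a fixed constant, $z\mapsto-\cR(Fe_1+g(z))$ is a contraction of the ball of Lemma~\ref{lem:bal}. The steady state is then unique. Its derivative is $\partial_\delta z=-(\delta+\alpha K+Dg)^{-1}z$, where $Dg$ is the real derivative of $g$. Hence
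\begin{equation}\label{eq:outer}
z=-F\cR e_1+O(\ell^{-2}),\qquad \partial_\delta z=F\cR^2e_1+O(\ell^{-3}),
\end{equation}
uniformly in $\alpha$ and $\delta$. By Cramer's rule,
\[
G(\delta):=(\cR e_1)_1=\frac{\prod_k(\delta+\alpha\mu_k)}{\prod_m(\delta+\alpha\lambda_m)},
\qquad \partial_\delta G=-\|\cR e_1\|^2<0 .
\]
The ratio $\ell^2|G|/\min(\ell,\ell')$ depends only on $\delta/\alpha$. It has positive limits at the poles of $G$, at its zeros and at infinity, and is positive and continuous elsewhere. So it is bounded below by a positive constant. For $\min(\ell,\ell')\ge L$, \eqref{eq:outer} therefore gives
\begin{equation}\label{eq:mono}
\partial_\delta A^2=-2F^2G\,\|\cR e_1\|^2\,\big(1+O(1/L)\big).
\end{equation}
Fix $L$ large. Then $A$ has no critical point outside the windows of half-width $L$ about the points $-\alpha\lambda_m$ and $-\alpha\mu_k$. These windows are disjoint for large $\alpha$.

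\emph{Step 2: dips.} Let $\delta=-\alpha\mu_k+\sigma$ with $|\sigma|\le L$. Here $\ell\ge c\alpha$, and $\psi_k=\alpha\cR e_1+\sigma\cR\psi_k$. Thus \eqref{eq:outer} gives $\partial_\delta z=O(\alpha^{-2})$ and
\begin{equation}\label{eq:win}
z=-\rho\psi_k+O(\alpha^{-2}),\qquad
\partial_\delta z_1=FT_2\,\alpha^{-2}\big(1+O(\alpha^{-1})\big).
\end{equation}
Away from $0$ the function $g$ is smooth, and $|D^2g(w)|\le C(1+|w|^{p-1})$ on bounded sets. By \eqref{eq:bal}, $|z_j|\ge c\alpha^{-p-2}$. Since $(p+2)(1-p)\le2$, we get $|D^2g(z_j)|\le C\alpha^2$. The equation
\[
(\delta+\alpha K+Dg)\,\partial_\delta^2z=-2\partial_\delta z-D^2g(\partial_\delta z,\partial_\delta z)
\]
now shows that $\partial^2_\delta z=O(\alpha^{-3})$. As $z_1=O(\alpha^{-2})$,
\[
\partial_\delta^2A^2=2|\partial_\delta z_1|^2+O(\alpha^{-5})>0 .
\]
By \eqref{eq:mono}, $A$ decreases at the left end of the window and increases at the right end. It therefore has exactly one critical point there, a minimum.

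At this point $\Re(\bar z_1\partial_\delta z_1)=0$, so $|\Re z_1|\le C|\Im z_1|/\alpha$ by \eqref{eq:win}. Inserting \eqref{eq:win} in the equality of \eqref{eq:bal} proves \eqref{eq:depth}. Pairing the steady-state equation with $\psi_k$ gives
\[
\sigma\langle\psi_k,z\rangle+\alpha z_1+\langle\psi_k,g(z)\rangle=0 .
\]
Since $\Im z=O(\alpha^{-2})$, its real part is
$\sigma\rho T_2(1+O(\alpha^{-1}))+\beta\rho^3T_4=O(\alpha^{-4}+\alpha^{-p-2})$. This is \eqref{eq:loc}.

\emph{Step 3: peaks.} Let $\delta=-\alpha\lambda_m+\sigma$ with $|\sigma|\le L$, and write $z=r\varphi_m+y$ with $y\perp\varphi_m$. On $\varphi_m^\perp$ the inverse of $\delta+\alpha K$ is $O(\alpha^{-1})$. The projection of the equation on that space is thus solved by contraction, and $y=y(r,\sigma)$ is $O(\alpha^{-1})$ in $C^1$. The remaining equation converges in $C^1$ to
\[
(\sigma+\beta S_4|r|^2-i\gamma S_{p+2}|r|^p)\,r+f=0,\qquad f=F\varphi_m(1)>0 .
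\]
With $r=ae^{-i\vartheta}$, the solutions of this limit equation are
\begin{equation}\label{eq:arc}
\gamma S_{p+2}\,a^{p+1}=f\sin\vartheta,\qquad
\sigma=-\beta S_4a^2-\frac fa\cos\vartheta,\qquad 0<\vartheta<\pi .
\end{equation}
The Jacobian of \eqref{eq:arc} in $(a,\sigma)$ is invertible. As $\vartheta\to0$ or $\pi$, $\sigma$ tends to $-\infty$ or $+\infty$ with $d\sigma/d\vartheta>0$. For $L$ large, the part of \eqref{eq:arc} in the window is therefore one compact arc, which contains $\vartheta=\pi/2$ and crosses $\sigma=\pm L$ transversally. By compactness and the implicit function theorem, the steady states in the window form one arc, parametrised by $\vartheta$, which converges to it in $C^1$. This arc is smooth because no $z_j$ vanishes.

The convergence holds in $C^2$. To see this, differentiate both projected equations twice along the arc. The terms $D^2g(z_j)(\partial_\vartheta z_j,\partial_\vartheta z_j)$ converge if $\varphi_m(j)\ne0$. If $\varphi_m(j)=0$, then $\partial_\vartheta z_j=O(\alpha^{-1})$, while $|z_j|\ge c/\alpha$ by \eqref{eq:bal}, so these terms are $O(\alpha^{-1})$. The first equation then gives
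$\|\partial_\vartheta^2y\|\le C\alpha^{-1}(1+|\partial_\vartheta^2a|+|\partial_\vartheta^2\sigma|)$. The second becomes a linear system for $(\partial_\vartheta^2a,\partial_\vartheta^2\sigma)$ which converges to the invertible system obtained from the limit equation.

Hence $A\to\varphi_m(1)\,a_m(\sin\vartheta)^{1/(p+1)}$ in $C^2$. The only critical point of this limit is a nondegenerate maximum at $\pi/2$. So $A$ has exactly one critical point in the window, a maximum, and \eqref{eq:peak} holds. By uniqueness in Step 1, the arcs join the other pieces into one curve.
\end{proof}

The proof uses only that $K$ is real, symmetric and tridiagonal with unit off-diagonal entries. It therefore covers the diffusive coupling of \cite{joth} as well, if $\mu_k,\psi_k$ are taken to be the eigenpairs of $K$ with its first row and column removed, normalised by $\psi_k(2)=1$.

\begin{cor}\label{cor:two}
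For $N=2$, both peak heights tend to $(F/(2C_pd))^{1/(p+1)}$, and the dip amplitude is asymptotic to $C_pd\,F^{p+1}\alpha^{-(p+2)}$.
\end{cor}

This gives the saturation level seen in \cite{pandey} and qualifies two conclusions drawn there. For $F=d$ the limiting heights for $p=0,1,2$ are $1/2<(3\pi/16)^{1/2}<(2/3)^{1/3}$, increasing as reported. For $F=4d$ they are $2>(3\pi/4)^{1/2}>(8/3)^{1/3}$, so the growth with $p$ depends on the forcing level. Also, the dips merge only in the sense that they all tend to zero, since each unit of $p$ adds a factor of order $1/\alpha$.

\subsubsection*{Stability Analysis}
A combination resonance requires the forcing frequency to lie midway between two modes. The next lemma shows that at a peak or a dip this can happen only at the centre of the band. Trigonometric equations of this type were studied in \cite{cj}. Ours has a short direct solution.

\begin{lem}\label{lem:arith}
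Let $\chi$ be one of the $\lambda_m$ or $\mu_k$. If $\lambda_n+\lambda_{n'}=2\chi$, then $n=n'$ or $n+n'=N+1$.
\end{lem}
\begin{proof}
Write $\lambda_n=2\cos\theta$ and $\lambda_{n'}=2\cos\theta'$ with $\theta,\theta'\in(0,\pi)$, and put $\xi_\pm=-e^{i(\theta\pm\theta')}$. Then $(1-\xi_+)(1-\xi_-)=2\chi e^{i\theta}$, and $\chi$ is an algebraic integer. Let $\mathrm{val}$ be a $2$-adic valuation with $\mathrm{val}(2)=1$. For a root of unity $\xi\neq1$, $\mathrm{val}(1-\xi)$ equals $2^{1-j}$ if $\xi$ has order $2^j$, and $0$ otherwise \cite{wash}.

If the conclusion fails, then $\xi_\pm\notin\{1,-1\}$, so both valuations are at most $1/2$. Their sum is at least $1$, which forces $\xi_\pm\in\{i,-i\}$. Then $e^{2i\theta}$ and $e^{2i\theta'}$ are real, so $\theta=\theta'=\pi/2$, a contradiction.
\end{proof}

We call a steady state linearly stable if all its growth rates are negative.

\begin{theorem}[Local stability]\label{th:local}
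For all large $\alpha$, every dip with $\mu_k\ne0$ and every peak with $\lambda_m\ne0$ is linearly stable. For odd $N$, the central peak has limiting height $R=(2F/((N+1)\gamma))^{1/(p+1)}$. It is linearly stable if $\beta^2R^{4-2p}<c_p\gamma^2$ and unstable if $\beta^2R^{4-2p}>c_p\gamma^2$, where $c_0=4$ and $c_p=1+p$ for $p>0$.
\end{theorem}
\begin{proof}
Let $\xi$ be a perturbation of $z$ and let $\eta$ stand for $\bar\xi$. The linearised equation is $2i(\xi,\eta)'=\cL(\xi,\eta)$, with
\[
\cL=\begin{pmatrix}\delta+\alpha K+U&V\\-\bar V&-(\delta+\alpha K+\bar U)\end{pmatrix}.
\]
The matrices $U$ and $V$ are diagonal, with entries
\[
U_j=2\beta|z_j|^2-i\gamma(1+\tfrac p2)|z_j|^p,\qquad
V_j=\big(\beta|z_j|^2-i\gamma\tfrac p2|z_j|^p\big)z_j/\bar z_j .
\]
An eigenvalue $\Lambda$ of $\cL$ has growth rate $\Im\Lambda/2$. As in Krein's theory (see \cite{mackay}), pair the eigenvalue equation with $(\xi,-\eta)$. The terms in $V$ have a real sum, so
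\begin{equation}\label{eq:krein}
(\|\xi\|^2-\|\eta\|^2)\Im\Lambda=-\gamma(1+\tfrac p2)\sum_j|z_j|^p\big(|\xi_j|^2-|\eta_j|^2\big).
\end{equation}
This identity is exact, so it applies however weak the damping is.

Write $\delta=-\alpha\chi+\sigma$ with $\chi=\lambda_m$ or $\mu_k$. Then $\cL=\alpha\cL_0+\cL_1$, where $\cL_0=\operatorname{diag}(K-\chi,\chi-K)$ and $\cL_1$ is bounded. If $\Lambda$ arises from a simple eigenvalue of $\cL_0$, its unit eigenvector tends, up to a phase, to some $(\varphi_n,0)$ or $(0,\varphi_n)$. We have $\varphi_n(N)\ne0$, and $|z_N|\ge c\|z\|$ by Theorem~\ref{th:resp}. Hence \eqref{eq:krein} gives $\Im\Lambda<0$.

A double eigenvalue of $\cL_0$ has eigenvectors $(\varphi_n,0)$ and $(0,\varphi_{n'})$ with $\lambda_n+\lambda_{n'}=2\chi$. By Lemma~\ref{lem:arith} there are two possibilities: (a) $n=n'=m$ at a peak; (b) $\chi=0$, $n\neq n'$ and $\varphi_{n'}(j)=(-1)^{j+1}\varphi_n(j)$. In both, the compression of $\cL_1$ to the eigenspace is
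\[
\begin{pmatrix}\sigma+u&v\\-\bar v&-\sigma-\bar u\end{pmatrix},\qquad
u=\sum_jU_j\varphi_n(j)^2,\quad v=\sum_jV_j\varphi_n(j)\varphi_{n'}(j).
\]
By degenerate perturbation theory \cite{kato}, the two eigenvalues of $\cL$ satisfy
\begin{equation}\label{eq:split}
\Lambda-\alpha(\lambda_n-\chi)=i\Im u\pm\sqrt{(\sigma+\Re u)^2-|v|^2}+o(\|\cL_1\|).
\end{equation}
In case (a), \eqref{eq:peak} shows that the right side tends to $-i\gamma S_{p+2}a_m^p$ and to $-i(1+p)\gamma S_{p+2}a_m^p$. Both growth rates are negative.

In case (b), to leading order $z$ vanishes on every other site and takes values $\pm w$ on the rest. Here $|w|=R$ at the central peak, and we set $R=|w|=\rho$ at the central dip. Since $\varphi_n\perp\varphi_{n'}$, each of the two sets of sites carries half of the weight $\varphi_n^2$. At the peak, and at the dip if $p\ge2$, Theorem~\ref{th:resp} gives $\sigma=-\beta R^2+o(R^2)$ and $\|\cL_1\|=O(R^2)$. Thus $\sigma+\Re u=o(R^2)$, and for $p>0$
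\begin{equation}\label{eq:rates}
2\Im\Lambda=-\gamma(1+\tfrac p2)R^p\pm\sqrt{\beta^2R^4+\tfrac14p^2\gamma^2R^{2p}}+o(R^2).
\end{equation}
The larger leading term has the sign of $\beta^2R^{4-2p}-(1+p)\gamma^2$. For $p=0$ all sites are damped equally, and the first term becomes $-2\gamma$.
\end{proof}

There remains the central dip $k=N/2$ of an even chain, which is the only dip when $N=2$. Since $C_2=3/4$, we have $\beta/\gamma=b/d$ at $p=2$. We split the parameters into two complementary cases:
\begin{center}
\begin{tabular}{ll}
Case I:& $p<2$, \ or \ $b=0$, \ or \ $p=2$ and $|b|\le\sqrt3\,d$;\\
Case II:& $p>2$ and $b\ne0$, \ or \ $p=2$ and $|b|>\sqrt3\,d$.
\end{tabular}
\end{center}

\begin{theorem}[Critical exponent]\label{th:global}
For all large $\alpha$ the following hold.
\begin{enumerate}
\item[(i)] In Case I, at each detuning $\delta_k$, every solution of \eqref{eq:slow} converges to the steady state. In particular $|z_1(\tau)|\to A_k$.
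\item[(ii)] In Case II, with $N$ even and $\delta=\delta_{N/2}$, the steady state is a hyperbolic saddle with $N$ unstable directions. For Lebesgue-almost every initial condition,
\[
\limsup_{\tau\to\infty}|z_1(\tau)|\ge c/\alpha .
\]
\end{enumerate}
\end{theorem}

The ratio $\sqrt3$ is familiar as the limit of bistability for one resonator with cubic damping \cite{lc}, and from the monotonicity method for the Ginzburg--Landau equation \cite{oy}. The part $p=2$ of (i) uses that method.

\begin{proof}
Let $z^*$ be the steady state and $y=z-z^*$. By Lemma~\ref{lem:bal} we may assume $\|z\|\le R_0$.

(i) We have $(\|y\|^2)'=\sum_jJ_j$ with $J_j=\Im[\bar y_j(g(z_j)-g(z_j^*))]$. Dropping the index and expanding,
\begin{align*}
J={}&\beta(|z|^2-|z^*|^2)\Im(\bar yz^*)\\
&-\tfrac\gamma2\big[(|z|^p+|z^*|^p)|y|^2+(|z|^p-|z^*|^p)(|z|^2-|z^*|^2)\big].
\end{align*}
With $M=|z|+|z^*|$ this gives
\[
J\le\big(|\beta|M^{1-p}|z^*|-2^{-p-1}\gamma\big)M^p|y|^2 .
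\]
Now $M^{1-p}|z^*|$ is at most $C|z^*|$ if $p\le1$, and at most $|z^*|^{2-p}$ if $1<p<2$. Since $z^*=O(\alpha^{-1})$, we obtain $J\le-c|y|^{p+2}$ when $p<2$ or $b=0$.

For $p=2$, write $\frac12\bar y(z+z^*)=s_1+is_2$. Then
\[
J=2\beta s_1s_2-\gamma\big(3s_1^2+s_2^2+\tfrac14|y|^4\big)\le-\tfrac\gamma4|y|^4
\]
whenever $|\beta|\le\sqrt3\gamma$. In every case $\|y\|\to0$.

(ii) The matrix $\cL_0$ has $N$ double eigenvalues, all of type (b). Divide \eqref{eq:rates} by $R^2=\rho^2$. In Case II the two values tend to nonzero limits of opposite sign, which proves the first claim. The limiting $2\times2$ blocks have distinct eigenvalues, so the unit eigenvectors of $\cL$ converge, up to phases, to a basis.

Let $y^u,y^s$ be the unstable and stable parts of a vector. Define $\cQ(y)=|y^u|^2-|y^s|^2$ using its coordinates in the eigenvector basis. Then $|\cQ(y)|\le C\|y\|^2$, and $\cQ'\ge c\rho^2\|y\|^2$ along the linearised flow. Since $p\ge2$, $Dg$ varies by at most $C\varkappa\rho^2$ on the ball $\mathcal B=\{\|z-z^*\|\le\varkappa\rho\}$. Fix $\varkappa$ small, independently of $\alpha$. The inequality for $\cQ'$ then holds, with a smaller $c$, for the difference of any two solutions in $\mathcal B$.

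Let $\mathcal T$ be the set of points whose forward orbits stay in $\mathcal B$. If two distinct points of $\mathcal T$ had a difference with $\cQ\ge0$, then $\cQ$ would become positive and grow exponentially, which is impossible in $\mathcal B$. So $|y^u|<|y^s|$ for all such differences. Hence $\mathcal T$ lies on a Lipschitz graph over the stable subspace and has measure zero. The time-$n$ maps of the flow are $C^1$ diffeomorphisms onto their images, so almost no orbit meets $\mathcal T$.

It remains to show that a solution with small $z_1$ enters $\mathcal T$. On the absorbing ball, $2iy'=\alpha Ky+O(\|y\|)$. By Gronwall's inequality,
\[
y(\tau+s/\alpha)=e^{-iKs/2}y(\tau)+O(\|y(\tau)\|/\alpha),\qquad0\le s\le1 .
\]
The $\lambda_m$ are distinct and $\varphi_m(1)\ne0$, so $\max_{0\le s\le1}|(e^{-iKs/2}y)_1|$ is a norm on $\mathbb C^N$. For large $\alpha$ it follows that $\limsup\|y\|\le C\limsup|y_1|$. Also $z_1^*=o(\rho)$. Every solution with $\limsup|z_1|<\varkappa\rho/(2C)$ therefore enters $\mathcal T$, and such solutions form a null set.
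\end{proof}

For two oscillators we can exhibit a stable motion in Case II.

\begin{theorem}[Stable beat]\label{th:beat}
Let $N=2$ and $\delta=\delta_1$, in Case II. For all large $\alpha$, \eqref{eq:slow} has a hyperbolic attracting cycle with period $(4\pi/\alpha)(1+o(1))$. On it $\max|z_1|=(\kappa+o(1))F/\alpha$, where
\[
\kappa^2=\frac23\,\frac{b^2-3d^2}{b^2+d^2}\quad(p=2),\qquad\qquad \kappa^2=\frac23\quad(p>2).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: a second averaging.} The change $(z_1,z_2,\delta,\beta)\mapsto(-\bar z_1,\bar z_2,-\delta,-\beta)$ preserves \eqref{eq:slow}, so assume $\beta>0$. Put $z=-\rho(w_1,w_2)$ with $w_1=P-Q$ and $w_2=1+P+Q$, and set
\[
s=\frac{\alpha\tau}2,\qquad h=\frac{\beta\rho^2}\alpha,\qquad
\Delta=\frac{\delta}{\beta\rho^2},\qquad \nu=\frac{\gamma\rho^{p-2}}\beta .
\]
By \eqref{eq:loc}, $(h,\Delta,\nu)\to(0,-1,\nu_0)$, where $\nu_0=d/b$ if $p=2$ and $\nu_0=0$ if $p>2$. We treat $h,\Delta,\nu$ as independent parameters. With the $C^3$ function $n(w)=(\Delta+|w|^2-i\nu|w|^p)w$, the flow becomes
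\begin{equation}\label{eq:PQ}
iP_s=P+\tfrac h2\big(n(w_2)+n(w_1)\big),\qquad
iQ_s=-Q+\tfrac h2\big(n(w_2)-n(w_1)\big).
\end{equation}
For $h=0$ this is the rotation $(P,Q)\mapsto(Pe^{-is},Qe^{is})$. Averaging the terms of order $h$ over the rotation gives, in the time $hs$,
\begin{equation}\label{eq:avg}
i\dot P=(\Delta+1+|P|^2+2|Q|^2)P+\tfrac12\bar Q-i\nu\,\partial\Phi/\partial\bar P ,
\end{equation}
and the same equation with $P$ and $Q$ exchanged. Here $\Phi$ is the average of $(|w_1|^{p+2}+|w_2|^{p+2})/(p+2)$. Its Hessian is positive definite for $(P,Q)\ne0$, because $w_1$ and its variation are nonzero trigonometric polynomials along the rotation.

\emph{Step 2: an equilibrium of the averaged system.} Take $\Delta=-1$ and $\nu=\nu_0$. On the invariant plane $P=Q$, \eqref{eq:avg} reads
\[
i\dot P=\big(I-i\nu_0(1+I)\big)P+\tfrac12(1-i\nu_0)\bar P,\qquad I=3|P|^2 .
\]
A nonzero equilibrium exists when $I^2+\nu_0^2(1+I)^2=(1+\nu_0^2)/4$, that is, when
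\[
I=\frac{1-3\nu_0^2}{2(1+\nu_0^2)}>0 .
\]
Its Jacobian determinant in the plane is $4I(I+\nu_0^2(1+I))>0$, so it persists for $\nu$ near $\nu_0$.

By the exchange symmetry, the linearisation of \eqref{eq:avg} splits into real $2\times2$ blocks acting on symmetric and antisymmetric perturbations. In each block the undamped part is Hamiltonian and so has trace zero. The damping contributes $-\nu$ times a positive number, by the positivity of the Hessian. The antisymmetric block has the eigenvalue $0$, with eigenvector $(-iP,iP)$ along the rotation, so its other eigenvalue is its trace. Modulo the rotation, three eigenvalues remain. For $p=2$ they have negative real parts. For $p>2$ they equal $0,\pm i$ at $\nu=0$, and their real parts have strictly negative $\nu$-derivatives there.

\emph{Step 3: persistence.} Write $P=ae^{-i\theta}$ and $Q=qe^{i\theta}$ with $a>0$ and $q\in\mathbb C$. Then $\theta_s=1+O(h)$. The return map of \eqref{eq:PQ} to $\theta=0$ has the form $\mathrm{id}+hY$. The function $Y$ is $C^2$ in $(a,q)$ and the parameters, and at $h=0$ it is $2\pi$ times the field \eqref{eq:avg} modulo rotation. For $p=2$, the implicit function theorem now gives an attracting fixed point.

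For $p>2$, the damping $\nu$ may be much smaller than $h$, and we use the conservative structure. At $\nu=0$, \eqref{eq:PQ} is Hamiltonian with energy
\[
E=|P|^2-|Q|^2+\tfrac h2\sum_{j=1,2}\big(\Delta|w_j|^2+\tfrac12|w_j|^4\big).
\]
Use $(E,q)$ as coordinates on the section. Since $E_s$ contains the factor $h\nu$, we have $Y=(\nu W,Y_q)$ with $W$ of class $C^2$. At $h=0$ and $\Delta=-1$, the map $(W,Y_q)$ vanishes at the equilibria of Step 2 for $\nu>0$, and by continuity for $\nu=0$. At these points $\det DY=\nu\det D(W,Y_q)$, and by Step 2 this has a simple zero at $\nu=0$. So $D(W,Y_q)$ is invertible there. The equations $W=Y_q=0$ therefore define a fixed point which is $C^2$ in $(h,\Delta,\nu)$ near $(0,-1,0)$.

The eigenvalues $\Lambda_j$ of $DY$ at this point are simple, hence $C^1$ in the parameters. The multipliers satisfy
\[
|1+h\Lambda_j|^2=1+h\Theta_j,\qquad \Theta_j=2\Re\Lambda_j+h|\Lambda_j|^2 .
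\]
At $\nu=0$ the return map preserves $E$ and an area form on each level of $E$. Its multipliers are then $1$ and a non-real pair of modulus one, so $\Theta_j=0$ whenever $\nu=0$. By Step 2, $\partial_\nu\Theta_j<0$ near $(0,-1,0)$. Thus $\Theta_j<0$ for all nearby parameters with $\nu>0$, and the fixed point attracts.

In both cases $\max|w_1|\to2|P|=(4I/3)^{1/2}=\kappa$, and the period in $s$ tends to $2\pi$.
\end{proof}

\subsubsection*{Phase analysis}
By \eqref{eq:bal}, the lag $-\arg z_1$ of the driven oscillator always lies in $(0,\pi)$. By \eqref{eq:peak} it tends to $\pi/2$ at each peak, whatever the exponent. Near a dip the exponent controls how fast the lag changes.

\begin{cor}
Uniformly for bounded $\delta-\delta_k$,
\[
z_1=\frac{FT_2}{\alpha^2}\,(\delta-\delta_k-i\Gamma_k)\big(1+O(\alpha^{-1})\big),\qquad
\Gamma_k=\gamma\,\frac{T_{p+2}}{T_2}\Big(\frac F\alpha\Big)^p .
\]
\end{cor}
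\begin{proof}
Step 2 in the proof of Theorem~\ref{th:resp} gives $z_1(\delta_k)=-iA_k(1+O(\alpha^{-1}))$. Use \eqref{eq:depth} and integrate $\partial_\delta z_1$ from \eqref{eq:win}.
\end{proof}

The lag is thus $\frac\pi2-\arctan\frac{\delta-\delta_k}{\Gamma_k}+O(\alpha^{-1})$. The phase jump reported in \cite{pandey} has half-width $\Gamma_k$, which stays constant for viscous damping and shrinks like $\alpha^{-p}$ otherwise.

\section{Discussion and Conclusion}
\begin{itemize}
\item[*] At large coupling the response of the driven oscillator is one curve with exactly $N$ peaks and $N-1$ dips, for every $p\ge0$. The peaks saturate at the values \eqref{eq:peak}, and the dips decay like $\alpha^{-(p+2)}$.
\item[*] Every off-centre antiresonance is linearly stable for every exponent. The central one is globally attracting in Case I and unstable in Case II, with the same threshold for all even $N$. The parameters used in \cite{pandey}, namely $p\le2$ and $b/d\le1.5$, all belong to Case I.
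\item[*] When $b\ne0$, the smallest stable amplitude at the central antiresonance is of order $\alpha^{-4}$. It is attained by cubic damping with $|b|\le\sqrt3\,d$. A larger exponent deepens the steady-state dip, but typical motions then reach order $\alpha^{-1}$, which is worse than the order $\alpha^{-2}$ of viscous damping. For $N=2$ and $p>2$ the beat has leading amplitude $\sqrt{2/3}\,F/\alpha$, independent of $b$, $d$ and $p$.
\item[*] The results are asymptotic. We have not estimated how large $\alpha$ must be, and $\epsilon$ is taken small after $\alpha$ is fixed. The statements about all, or almost all, initial conditions refer to the slow flow. We have not shown that the beat is the only attractor, and the attractors in Case II for even $N\ge4$ remain to be identified.
\end{itemize}

\end{document}
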